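# Rigidity of Power-Law, Natural & Hilltop Inflation in Rastall Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This study examines inflation driven by a canonical scalar field in Rastall gravity, without assuming slow roll, symmetry or small perturbations. We prove that there is a single nontrivial algebraic differential equation with the following property. If the Rastall parameter differs from its Einstein value and the potential solves this equation on no interval, then every smooth solution with timelike field gradient is locally spatially homogeneous. This covers the power-law, natural and hilltop potentials with almost every choice of arbitrarily small higher-order corrections. For all potentials, including the uncorrected ones, we also find a second-order obstruction to tensor modes. It excludes every Gaussian tensor spectrum, and during slow roll it reduces any finite superposition of modes to one circularly polarized wave and a homogeneous shear. Scalar modes were already known to be absent, so these models have neither of the spectra needed to define $n_s$ and $r$.

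## I. Introduction

The cosmic microwave background shows a nearly homogeneous Universe with small, nearly Gaussian irregularities. Inflation explains both features through the slow evolution of a scalar field and its fluctuations. Models are tested through the scalar spectral index $n_s$ and the tensor-to-scalar ratio $r$ [1,2]. The data now exclude or strongly constrain the power-law, natural [3] and hilltop [4] potentials, which has encouraged their study in modified gravity.

Rastall gravity [5] makes the divergence of the energy–momentum tensor proportional to the gradient of the Ricci scalar. It can be rewritten as Einstein gravity with a redefined source [6], but the redefinition changes the dynamics of a canonical scalar field. Vitohekpon et al. [7] computed $(n_s,r)$ for the three potentials above and reported allowed ranges of the Rastall parameter. Herrera and Ríos [8] included a modified sound speed and reconstructed potentials from $n_s$. Both works take their spectra from Lagrangian field theories.

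Fabris, Hamani Daouda and Piattella [9] had noticed that the Rastall conservation law imposes four equations on one field. They showed that linear scalar perturbations of a flat Friedmann (FLRW) background must be homogeneous unless other matter is present. Golovnev [10] stressed this overdetermination, and Nogales et al. [11] found that a canonical scalar fails their test of compatibility with a matter action. These results leave open whether gravitational waves survive and whether nonlinear inhomogeneous solutions exist. The second question is a case of the problem of Bonnor and Ellis [12]: whether uniform thermal histories force spatial homogeneity.

The goals of this study are: i) to prove that, for a generic potential, all exact solutions with timelike gradient are locally spatially homogeneous (Theorem 1); ii) to restrict the tensor modes for every potential (Theorem 2); iii) to apply both results to the models of Ref. [7]. In the first proof the scale factor plays the role of a control. This idea is analogous to Sussmann's theorem that generic inputs are universal [13], although we do not use that theorem. The second result is a linearization instability in the sense of Fischer and Marsden [14].

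The paper is organized as follows. Sec. II collects the facts needed from Einstein gravity, and Sec. III reduces the Rastall equations. Sec. IV proves the two theorems, Sec. V applies them, and Sec. VI concludes.

## II. Cosmological inflation in Einstein gravity

A canonical field $\vartheta$ with potential $U$ obeys

$$G_{\mu\nu}=\kappa\left[\partial_\mu\vartheta\,\partial_\nu\vartheta+\left(\tfrac12Z-U\right)g_{\mu\nu}\right],\qquad Z\equiv-g^{\mu\nu}\partial_\mu\vartheta\,\partial_\nu\vartheta,\qquad\kappa>0.\tag{1}$$

The slow-roll predictions

$$n_s-1=2\eta_V-6\epsilon_V,\qquad r=16\epsilon_V\tag{2}$$

presuppose that the curvature perturbation $\zeta$ and the two tensor polarizations can be excited as Gaussian random fields.

Consider a perfect fluid at rest in the metric

$$ds^2=-dt^2+h_{ij}dx^idx^j,\qquad \tfrac12h^{ik}\dot h_{kj}=\tfrac13\theta\,\delta^i_j+\sigma^i{}_j,\qquad\operatorname{tr}\sigma=0.\tag{3}$$

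Let $R[h]$ be the scalar curvature of $h$ and $S[h]$ its trace-free Ricci endomorphism. The Einstein equations are

$$\begin{aligned}R[h]+\tfrac23\theta^2-\operatorname{tr}\sigma^2&=2\kappa\rho,&\operatorname{div}\sigma&=\tfrac23\,d\theta,\\ \dot\theta+\tfrac13\theta^2+\operatorname{tr}\sigma^2&=-\tfrac\kappa2(\rho+3p),&\dot\sigma+\theta\sigma&=-S[h],\end{aligned}\tag{4}$$

where $d$ is the spatial differential.

Tensors on a three-manifold are called *locally homogeneous* if, near each point, the vector fields preserving them span the tangent space. A solution is *locally spatially homogeneous* if, near each point, the Killing fields preserving $\vartheta$ span the tangent spaces of its level surfaces.

We use the local uniqueness theorem for Eq. (1) with smooth $U$ [15]. It states that a diffeomorphism between open parts of a slice which preserves the initial data extends to an isometry of their domains of dependence which preserves $\vartheta$. Consequently, locally homogeneous data on a level surface give a locally spatially homogeneous solution near it.

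## III. Einstein–Rastall formalism

We write $\lambda$ for the parameter $\lambda_{Ras}$ of Ref. [7]. The field equations are

$$R_{\mu\nu}-\frac\lambda2g_{\mu\nu}g^{\alpha\beta}R_{\alpha\beta}=\kappa\left[\partial_\mu\vartheta\,\partial_\nu\vartheta+\left(\tfrac12Z-V\right)g_{\mu\nu}\right].\tag{5}$$

Throughout, $V$ is smooth, $\lambda\neq\frac12$ and $\lambda\ne1$. A *solution* means a smooth solution of Eq. (5) with $Z>0$.

Eliminating the trace gives $G_{\mu\nu}=\kappa(\partial_\mu\vartheta\,\partial_\nu\vartheta+p\,g_{\mu\nu})$. This is a perfect fluid with

$$\rho=\frac{\frac12(3\lambda-2)Z+V}{2\lambda-1},\qquad p=\frac{\frac12\lambda Z-V}{2\lambda-1},\qquad\rho+p=Z.\tag{6}$$

The Bianchi identity yields the equation found in Ref. [9],

$$\left[(2\lambda-1)\Box\vartheta-V'\right]\partial_\nu\vartheta=\tfrac12(\lambda-1)\,\partial_\nu Z.\tag{7}$$

Since $\lambda\neq1$, $Z$ is locally a function of $\vartheta$. The one-form $dt=\pm Z^{-1/2}\partial_\mu\vartheta\,dx^\mu$ is therefore closed and of unit norm. Hence the metric takes the form (3), with $\vartheta=\vartheta(t)$ and $\dot\vartheta\ne0$. Equation (7) becomes

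$$(3\lambda-2)\ddot\vartheta+(2\lambda-1)\theta\dot\vartheta+V'=0,\tag{8}$$

so $\theta$ depends only on $t$. By Eqs. (4) and (6), so do $\operatorname{tr}\sigma^2$ and $R[h]$.

Define $a(t)>0$ by $\theta=3H=3\dot a/a$, and set $h=a^2q$ and $\sigma=a^{-3}\Pi$. With $R=R[q]$, Eqs. (3) and (4) give the evolution equations

$$\dot q=2a^{-3}q\,\Pi,\qquad\dot\Pi=-a\,S[q],\tag{9}$$

the constraints

$$\operatorname{tr}\Pi=0,\qquad\operatorname{div}_q\Pi=0,\qquad d\operatorname{tr}\Pi^2=0,\qquad dR=0,\tag{10}$$

and the Friedmann equations

$$\kappa\rho=3H^2+\frac{R}{2a^2}-\frac{\operatorname{tr}\Pi^2}{2a^6},\qquad\kappa\dot\vartheta^2=-2\dot H+\frac{R}{3a^2}-\frac{\operatorname{tr}\Pi^2}{a^6}.\tag{11}$$

These relations are exact and have two immediate consequences. First, if the shear vanishes along one flow line, or decays at spatial infinity, then $\Pi=S[q]=0$ and the solution is FLRW. Second, each solution also solves Eq. (1) with $U=\frac12Z-p$, regarded as a function of $\vartheta$. The uniqueness theorem of Sec. II therefore applies to it.

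## IV. Einstein–Rastall gravity beyond the slow-roll framework

### A. Splitting of the evolution

The two terms of Eq. (9) generate two separate flows on pairs $(q,\Pi)$. Here $q$ is a metric on a ball and $\Pi$ is a $q$-symmetric endomorphism field. The flows are

$$\mathcal X_s(q,\Pi)=(q_s,\Pi),\quad q_s\equiv q\,e^{2s\Pi},\qquad\qquad\mathcal Y_s(q,\Pi)=(q,\ \Pi-sS[q]).\tag{12}$$

We call a pair *admissible* if it satisfies Eq. (10) and so does its image under every finite composition of these flows.

Put $\pi=q\Pi$. Let $\mathcal A$ be the algebra of polynomials with rational coefficients in $q_{ij}$, $\pi_{ij}$, their spatial derivatives and $1/\det q$. The flows are generated by derivations $X,Y$ of $\mathcal A$ that commute with the $\partial_i$:

$$Xq=2\pi,\qquad X\pi=2\pi q^{-1}\pi,\qquad Yq=0,\qquad Y\pi=-qS[q].\tag{13}$$

Let $\mathcal W\subset\mathcal A$ consist of the components of the left sides of Eq. (10), together with their images under all words in $X$ and $Y$. At a fixed point, any $f\in\mathcal A$ is real analytic in $s$ along either flow, with Taylor coefficients $X^nf/n!$ or $Y^nf/n!$. Hence a pair is admissible exactly when $\mathcal W$ vanishes on it.

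On a solution, Eq. (9) reads

$$\partial_tf=a^{-3}Xf+a\,Yf,\qquad f\in\mathcal A.\tag{14}$$

The physical evolution follows only one combination of $X$ and $Y$. We will show that, for a generic potential, it can preserve the constraints only if both flows do so separately.

We need two facts from differential algebra [16]. The first is the Ritt–Raudenbush theorem. In a ring of partial differential polynomials over $\mathbb Q$ in finitely many unknowns, every radical differential ideal is a finite intersection of prime differential ideals. The second is due to Kolchin, and we include a short proof.

**Lemma.** *Let $L\supset\mathbb Q$ be a field generated by finitely many elements and their derivatives under commuting derivations $\partial_1,\partial_2,\partial_3$. The elements annihilated by all $\partial_i$ form a field of finite transcendence degree over $\mathbb Q$.*

*Proof.* Let $\delta:L\to\Omega_{L/\mathbb Q}$ be the Kähler differential. The rule $\partial_i(f\,\delta g)=(\partial_if)\,\delta g+f\,\delta(\partial_ig)$ makes $\Omega_{L/\mathbb Q}$ a finitely generated module over the left Noetherian ring $L[\partial_1,\partial_2,\partial_3]$. The $L$-span of the $\delta c$, with all $\partial_ic=0$, is a submodule. It is therefore generated by finitely many of the $\delta c$. These are annihilated by the $\partial_i$, so the span has finite dimension over $L$. In characteristic zero, algebraically independent elements have linearly independent differentials, and the claim follows. ∎

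**Proposition 1.** *There is a nonzero polynomial $P$ with integer coefficients, independent of $\lambda$, $\kappa$ and $V$, such that at every point of every solution either*

$$P[V]\equiv P\left(V,V',\dots,V^{(M)}\right)=0\tag{15}$$

*at the local value of $\vartheta$, or all elements of $\mathcal W$ vanish.*

*Proof.* Consider all solutions, for all $\lambda,\kappa,V$, each with a chart of the form (3), a choice of $a$ and a marked point. Let $\mathcal O$ be the $\mathbb Q$-algebra of real functions on this set generated by

$$\lambda,\quad\kappa,\quad q_{ij},\quad\pi_{ij},\quad a,\quad w=\dot\vartheta,\quad v=V(\vartheta),\quad(\kappa aw\det q)^{-1}$$

and all their derivatives in $t$ and $x^i$.

This algebra has four commuting derivations and no nonzero nilpotent elements. By the Ritt–Raudenbush theorem, its zero ideal is an intersection of prime differential ideals $\mathfrak p_1,\dots,\mathfrak p_l$. Evaluation at a marked point is a homomorphism $\mathcal O\to\mathbb R$. Its kernel is prime, so it contains some $\mathfrak p_j$.

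Fix $j$, and let $L$ be the fraction field of $\mathcal O/\mathfrak p_j$. Let $F\subset L$ be the subfield generated by $\lambda$, $\kappa$ and the image of $\mathcal A$. There are two cases.

*Case 1: $a$ is transcendental over $F$.* Suppose $f\in\mathcal A$ vanishes in $L$. Equation (14) gives $Xf+a^4Yf=0$ with $Xf,Yf\in F$, so $Xf=Yf=0$ in $L$. Induction starting from Eq. (10) shows that $\mathfrak p_j$ contains the image of $\mathcal W$.

*Case 2: $a$ is algebraic over $F$.* Equation (14) gives $\partial_tF\subset F(a)$. Differentiating the minimal polynomial of $a$ then gives $\dot a\in F(a)$, so $F(a)$ is closed under $\partial_t$. By Eqs. (11) and (6), $w^2$ and $v$ belong to $F(a)$. Hence $L=F(a,w)$.

In particular, $L$ is finitely generated under the *spatial* derivations alone. The elements $V^{(n)}=(w^{-1}\partial_t)^nv$, $n\geq0$, are annihilated by all $\partial_i$. By the Lemma they are algebraically dependent over $\mathbb Q$. So $\mathfrak p_j$ contains $P_j[V]$ for some nonzero integer polynomial $P_j$.

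Take $P$ to be the product of the $P_j$ arising in Case 2, with $P=1$ if there are none. ∎

### B. Geometry of admissible data

**Proposition 2.** *A pair satisfying Eq. (10) is admissible if and only if it is locally homogeneous.*

*Proof.* The flows are invertible and commute with diffeomorphisms. A pair is therefore locally homogeneous exactly when any one of its images is.

For a locally homogeneous pair, the scalar constraints persist under both flows. So does the divergence constraint, because $\operatorname{div}_{q_s}\Pi=\operatorname{div}_q\Pi-\frac s2\,d\operatorname{tr}\Pi^2$ and $\operatorname{div}S=\frac16dR$. Such a pair is admissible.

Conversely, let $(q,\Pi)$ be admissible. All its images are then admissible too. Where a smooth orthonormal eigenframe exists, write $\Pi e_i=\alpha_ie_i$. For cyclic $(i,j,k)$, set

$$[e_j,e_k]=n_ie_i-m_{jk}e_k+m_{kj}e_j.\tag{16}$$

If all $\alpha_i$, $n_i$ and $m_{ij}$ are constant, the frame is locally a left-invariant frame on a Lie group, and the pair is locally homogeneous.

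The Koszul formula gives $\langle\nabla_{e_j}e_i,e_j\rangle=m_{ij}$ for $i\ne j$, and $\langle\nabla_{e_i}e_j,e_k\rangle=\frac12(n_j+n_k-n_i)$ for cyclic $(i,j,k)$. The sectional curvatures are

$$\begin{aligned}K_{12}={}&-e_1m_{12}-e_2m_{21}-m_{12}^2-m_{21}^2-m_{31}m_{32}\\&-\tfrac34n_3^2+\tfrac14(n_1-n_2)^2+\tfrac12n_3(n_1+n_2)\end{aligned}\tag{17}$$

and its cyclic permutations. The divergence constraint is

$$e_i\alpha_i+\sum_{j\ne i}(\alpha_i-\alpha_j)m_{ij}=0.\tag{18}$$

Since $\sum\alpha_i=0$, the flow $\mathcal X_s$ acts by

$$e_i\to e^{-s\alpha_i}e_i,\qquad n_i\to e^{2s\alpha_i}n_i,\qquad m_{ij}\to e^{-s\alpha_i}(m_{ij}+s\,e_i\alpha_j).\tag{19}$$

*Step 1: the eigenvalues are constant.* On the open set where they are distinct, Eqs. (17) and (19) give

$$R[q_s]=\sum_ie^{-2s\alpha_i}\left(A_i+B_is+C_is^2\right)-\tfrac12\sum_in_i^2e^{4s\alpha_i}.$$

Here $A_i,B_i,C_i$ do not depend on $s$, and

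$$C_1=-2\left[(e_1\alpha_1)^2+(e_1\alpha_2)^2+(e_1\alpha_3)^2+(e_1\alpha_2)(e_1\alpha_3)\right],$$

with $C_2,C_3$ obtained cyclically. The terms cubic in $s$ in $dR[q_s]=0$ give $C_i\,d\alpha_i=0$ for each $i$.

If $C_i\ne0$ at a point, then $d\alpha_i=0$ there. The relations $\sum d\alpha_j=\sum\alpha_jd\alpha_j=0$ then force all $d\alpha_j=0$, which contradicts $C_i\neq0$. So every $C_i$ vanishes. These quadratic forms are definite, so all $d\alpha_j$ vanish.

On the interior of the complementary set, $6(\operatorname{tr}\Pi^3)^2=(\operatorname{tr}\Pi^2)^3$ is constant. Thus $d\operatorname{tr}\Pi^3=0$ on a dense set, and hence everywhere. The $\alpha_i$ are constant, and smooth eigenframes exist near every point.

*Step 2: sectional curvatures.* Apply Step 1 to $\mathcal Y_s(q,\Pi)$. The terms linear in $s$ show that $\operatorname{tr}(\Pi S)$ and $\operatorname{tr}(\Pi^2S)$ are constant. Now $K_{12}=R/6-S_{33}$, and cyclically. So all three $K_{ij}$ are constant if the $\alpha_i$ are distinct, and $K_{12}$ is constant if $\alpha_1=\alpha_2\ne\alpha_3$.

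The same holds for every $q_s$, for which

$$\begin{aligned}K_{12}[q_s]={}&\tfrac14n_1^2e^{4s\alpha_1}+\tfrac14n_2^2e^{4s\alpha_2}-\tfrac34n_3^2e^{4s\alpha_3}-\left(m_{31}m_{32}+\tfrac12n_1n_2\right)e^{-2s\alpha_3}\\&-\left(e_1m_{12}+m_{12}^2-\tfrac12n_2n_3\right)e^{-2s\alpha_1}-\left(e_2m_{21}+m_{21}^2-\tfrac12n_1n_3\right)e^{-2s\alpha_2}.\end{aligned}\tag{20}$$

The total coefficient of each distinct exponential is therefore constant.

*Step 3: distinct nonzero eigenvalues.* The six exponents in Eq. (20) are distinct. Indeed, $4\alpha_i=-2\alpha_j$ with $i\neq j$ would imply $\alpha_k=\alpha_i$. So the $n_i$ are constant, and then so is $m_{31}m_{32}$. By Eq. (18), $m_{31}$ is a constant nonzero multiple of $m_{32}$, so both are constant. The other $m_{ij}$ follow cyclically, and the pair is locally homogeneous.

*Step 4: distinct eigenvalues, one of them zero.* Let $\alpha_3=0$ and $\alpha_2=-\alpha_1$. We have

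$$\det(\Pi-s'S[q_s])=s'\alpha_1^2S_{33}[q_s]+O(s'^2).$$

If $S_{33}[q_s]\ne0$ for some $s$, then Step 3 applies to $\mathcal Y_{s'}\mathcal X_s(q,\Pi)$ for small $s'\neq0$.

Otherwise $K_{23}+K_{31}-2K_{12}=0$ for all $q_s$. The coefficients of $e^{4s\alpha_1}$ and $e^{4s\alpha_2}$ give $n_1=n_2=0$. Equation (18) gives

$$m_{13}=-2m_{12},\qquad m_{23}=-2m_{21},\qquad m_{31}=m_{32}\equiv m.$$

The coefficient of $e^{-2s\alpha_1}$ in $K_{23}[q_s]$ is $2m_{12}^2$, so $m_{12}$ is constant. Likewise $m_{21}$ is constant. The $s$-independent terms of $K_{12}[q_s]$ and $K_{31}[q_s]$ give constants $c_1,c_2$ with

$$m^2+\tfrac34n_3^2=c_1,\qquad e_3m+m^2-\tfrac14n_3^2=c_2.\tag{21}$$

The $e_3$ component of the Jacobi identity is $e_3n_3=-2mn_3$. Applying $e_3$ to the first of Eqs. (21) now yields

$$m\left(2c_2-\tfrac{10}3c_1+\tfrac43m^2\right)=0.$$

So $m$ takes finitely many values and is constant. Then $n_3$ is constant too, and the pair is locally homogeneous.

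*Step 5: a double eigenvalue.* Let $\alpha_1=\alpha_2=\alpha\neq0$ and $\alpha_3=-2\alpha$.

Suppose first that some $S[q_s]$ is not a multiple of $\Pi$ at some point. The determinant is an odd function, so the plane spanned by these two matrices contains a nonzero singular matrix. Being symmetric and trace-free, it has three distinct eigenvalues. The discriminant therefore does not vanish identically on this plane. Hence some $\Pi-s'S[q_s]$ has distinct eigenvalues at that point, and by Step 1 everywhere. Step 3 or Step 4 then applies.

We may now assume that $S[q_s]$ is a multiple of $\Pi$ everywhere, for all $s$. Equation (18) gives $m_{13}=m_{23}=0$ and $m_{31}=-m_{32}$, so $e_3$ is geodesic and divergence-free. Equation (20) shows that $n_3$ and

$$\nu^2\equiv m_{31}^2+\tfrac14(n_1-n_2)^2$$

are constant. The numbers $\pm\nu$ are the eigenvalues of the symmetric part of $\nabla e_3$ on $e_3^\perp$.

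If $\nu=0$, then $e_3$ is a unit Killing field. Locally $q=(dz+\beta)^2+q_B$ with $e_3=\partial_z$. The surface metric $q_B$ has constant curvature $K_{12}+\frac34n_3^2$, and $d\beta$ is a constant multiple of its area form. Each Killing field $\xi$ of $q_B$ therefore satisfies $\mathcal L_\xi\beta=d\psi$ locally for some function $\psi$. The fields $\xi-\psi\,\partial_z$ and $\partial_z$ preserve the pair and span the tangent space.

If $\nu>0$, rotate $e_1,e_2$ so that $m_{31}=m_{32}=0$ and $n_1-n_2=2\nu$. The condition $S_{11}[q_s]=S_{22}[q_s]$ becomes

$$0=K_{31}[q_s]-K_{23}[q_s]=2\nu\left[(n_1+n_2)e^{4s\alpha}-n_3e^{-2s\alpha}\right].$$

Thus $n_3=0$ and $n_1=-n_2=\nu$. The field $e_3$ is then orthogonal to surfaces with second fundamental form $\nu\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The Codazzi equation gives $S_{13}=2\nu m_{21}$ and $S_{23}=2\nu m_{12}$. Both vanish by assumption, so all structure functions are constant.

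*Step 6: $\Pi=0$.* If $S[q]=0$, then $q$ has constant curvature. Otherwise the previous steps apply to $\mathcal Y_1(q,0)$. ∎

### C. Rigidity of exact solutions

**Theorem 1.** *Let $\lambda\ne\frac12,1$, and let $P$ be the polynomial of Proposition 1.*

*(a) A solution is locally spatially homogeneous near a point $x$, unless $P[V]$ vanishes identically on an open interval containing $\vartheta(x)$.*

*(b) Suppose the spacetime is the product of an interval and a compact connected three-manifold, whose slices are the level surfaces of $\vartheta$. If $P[V]\neq0$ at a single value attained by $\vartheta$, the solution is locally spatially homogeneous everywhere.*

*Proof.* (a) Let $t_0$ be the time of $x$. Since $\dot\vartheta\ne0$, there are times arbitrarily close to $t_0$ at which $P[V]\ne0$. By Proposition 1, $\mathcal W$ vanishes on those slices of the chart. By continuity it vanishes at $t_0$. The data at $t_0$ are thus admissible, and Proposition 2 makes them locally homogeneous. The uniqueness theorem of Sec. II extends the symmetry off the slice.

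(b) The set of times with admissible data is nonempty by Proposition 1 and closed by continuity. Near any such time, part (a)'s last two steps and compactness show that the slices are locally homogeneous. By Proposition 2 they are admissible, so the set is also open. It is therefore the whole interval. ∎

The solutions allowed by Theorem 1 are locally untilted Bianchi or Kantowski–Sachs models, for which Eq. (5) reduces to ordinary differential equations. The local degrees of freedom of Einstein gravity are lost however close $\lambda$ is to $1$.

**Corollary.** *Let $V_0,f_0,\dots,f_M$ be real analytic on an interval, with the $f_j$ linearly independent. For all $(c_0,\dots,c_M)$ outside a proper algebraic subset of $\mathbb R^{M+1}$, every solution with potential $V=V_0+\sum c_jf_j$ is locally spatially homogeneous, for every $\lambda\neq\frac12,1$.*

*Proof.* Choose $\vartheta_*$ where the Wronskian of the $f_j$ is nonzero. The map from the $c_j$ to $(V,\dots,V^{(M)})(\vartheta_*)$ is an affine bijection. So $P[V](\vartheta_*)$ is a nonzero polynomial in the $c_j$. Off its zero set, the analytic function $P[V]$ vanishes on no interval, and Theorem 1(a) applies. ∎

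### D. Perturbations for an arbitrary potential

We now drop all conditions on $P[V]$. Take a flat FLRW solution on any time interval. Call a linear perturbation *integrable* if it is, locally, the first derivative of a smooth family of exact solutions with parameter $\varepsilon$.

On the level surfaces of $\vartheta$, write

$$q=\delta+O(\varepsilon),\qquad\Pi=\varepsilon\,a\Sigma+O(\varepsilon^2).$$

The tensor $\Sigma$ is gauge invariant because the background shear vanishes. The first-order spatial curvature is $-4a^{-2}\Delta\zeta$, and it is uniform by Eq. (10). Hence $\zeta_{\mathbf k}=0$ for $\mathbf k\ne0$, which recovers the result of Ref. [9].

Equation (10) also makes $\Sigma$ transverse and trace-free. A transverse trace-free change of the flat metric changes $S$ by $-\frac12\Delta$ of that change. So Eq. (9) gives $\partial_t(a^{-1}\dot\Pi)=a^{-3}\Delta\Pi$ at first order. With primes now denoting derivatives in conformal time $\tau$, this is

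$$\Sigma''-\Delta\Sigma=Q(\tau)\Sigma,\qquad Q=-a^2\dot H=\tfrac12\kappa a^2\dot\vartheta^2.\tag{22}$$

Equation (22) is the usual gravitational-wave equation. For a tensor perturbation $q=\delta+\varepsilon\chi$ we have $\Sigma=a\chi'/2$, and a mode with $\mathbf k\neq0$ vanishes if its $\Sigma$ vanishes identically. Linear theory thus allows arbitrary waves. At order $\varepsilon^2$, however, Eq. (10) requires

$$\partial_i\operatorname{tr}\Sigma^2=0.\tag{23}$$

**Theorem 2.** *Let $V$ be any smooth potential and $\lambda\ne\frac12,1$.*

*(a) Let $\Sigma$ be a centered, statistically homogeneous Gaussian field whose correlations decay at large separation. If almost every realization comes from an integrable perturbation, then $\Sigma=0$.*

*(b) Suppose $a\dot\vartheta$ is not constant, and the $\Sigma$ of an integrable perturbation is a finite sum of Fourier modes. Then in suitable Cartesian axes the $\Sigma_{i3}$ depend only on $\tau$, and*

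$$\tfrac12(\Sigma_{11}-\Sigma_{22})+i\Sigma_{12}=b(\tau)\,e^{ikx^3}\tag{24}$$

*for a single real $k$, possibly zero.*

*Proof.* (a) Fix $\tau$. Let $\Sigma_A$ be the five orthonormal components of $\Sigma$, and put $C_{AB}(\mathbf x)=\langle\Sigma_A(\mathbf x)\Sigma_B(0)\rangle$. Equation (23) and Wick's theorem give

$$0=\left\langle\left[\operatorname{tr}\Sigma^2(\mathbf x)-\operatorname{tr}\Sigma^2(0)\right]^2\right\rangle=4\sum_{A,B}\left[C_{AB}(0)^2-C_{AB}(\mathbf x)^2\right].$$

Letting $|\mathbf x|\to\infty$ gives $C(0)=0$.

(b) Let $\Lambda=-\Lambda$ be the finite set of wavevectors present. Each component of $\Sigma_{\mathbf k}$ solves

$$b''=(Q-|\mathbf k|^2)\,b,\tag{25}$$

so it either vanishes identically or has isolated zeros. Write $A:B=A_{ij}B_{ij}$, with no complex conjugation.

Suppose $\Lambda$ does not lie on a line through the origin. Its convex hull then has an edge whose supporting line misses the origin. Let $\mathbf k_0$ be an endpoint of this edge and $\mathbf k_1=\mathbf k_0+\mathbf d$ the next point of $\Lambda$ on it. Put $\mathbf k_2=\mathbf k_0+2\mathbf d$, with $\Sigma_{\mathbf k_2}=0$ if $\mathbf k_2\notin\Lambda$.

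Two points of $\Lambda$ whose midpoint lies on the edge must both lie on it. So the components of Eq. (23) at the nonzero wavevectors $2\mathbf k_0$, $\mathbf k_0+\mathbf k_1$ and $2\mathbf k_1$ are

$$\Sigma_{\mathbf k_0}:\Sigma_{\mathbf k_0}=0,\qquad\Sigma_{\mathbf k_0}:\Sigma_{\mathbf k_1}=0,\qquad\Sigma_{\mathbf k_1}:\Sigma_{\mathbf k_1}+2\,\Sigma_{\mathbf k_0}:\Sigma_{\mathbf k_2}=0.\tag{26}$$

Expand each mode as $b_+\mathbf u_+\otimes\mathbf u_++b_-\mathbf u_-\otimes\mathbf u_-$. Here $\mathbf u_\pm$ are the circular polarization vectors, with $\mathbf u_\pm\cdot\mathbf u_\pm=0$ and $\mathbf u_+\cdot\mathbf u_-=1$. The square of such a mode is $2b_+b_-$. The first of Eqs. (26) therefore gives $\Sigma_{\mathbf k_0}=b_0\,\mathbf u\otimes\mathbf u$ for one fixed circular polarization $\mathbf u$.

Orthogonal null vectors in $\mathbb C^3$ are parallel, and $\mathbf k_1$ is not parallel to $\mathbf k_0$. Hence $\mathbf u\cdot\mathbf u_\pm(\mathbf k_1)\ne0$ for both signs. The second equation then gives $\Sigma_{\mathbf k_1}=b_1E$, with $E$ constant and $E:E\ne0$.

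The third equation becomes $b_1^2=b_0b_2$, where $b_2=-2\,\Sigma_{\mathbf k_2}:(\mathbf u\otimes\mathbf u)/(E:E)$. Each $b_j$ solves Eq. (25) with wavevector $\mathbf k_j$, and none vanishes identically.

On an interval free of zeros, write $b_0=b_1e^{-\psi}$ and $b_2=b_1e^{\psi}$. Adding and subtracting the equations for $b_0''/b_0$ and $b_2''/b_2$ gives

$$\psi'^2=-|\mathbf d|^2,\qquad\psi'\,b_1'/b_1=-\mathbf k_1\cdot\mathbf d.$$

Thus $b_1'/b_1$ is constant, and so is $Q$ by Eq. (25). Such intervals are dense, so $Q$ is constant throughout. This contradicts the hypothesis.

Therefore $\Lambda$ lies on a line through the origin, which we take as the $x^3$ axis. Transversality makes the $\Sigma_{i3}$ independent of position. By Eq. (23), the left side $W$ of Eq. (24) has uniform modulus. If $W$ contained two different exponentials, the highest Fourier coefficient of $|W|^2$ would be the product of one extreme amplitude and the conjugate of the other. This product cannot vanish identically, so $W$ is a single exponential. ∎

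For $k\neq0$, Eq. (24) is a single circularly polarized wave, of the kind obtained by linearizing Bianchi VII$_0$ models [17]. Part (b) is a necessary condition, and we do not claim that every such wave is integrable.

## V. Consequences for Rastall inflationary scenarios

On a flat slow-roll background, Eqs. (6), (8) and (11) give $3(2\lambda-1)H^2\simeq\kappa V$ and $3(2\lambda-1)H\dot\vartheta\simeq-V_{,\vartheta}$. Hence

$$\epsilon\simeq\frac1{2\kappa}\left(\frac{V_{,\vartheta}}V\right)^2,\qquad N\simeq\kappa\int\frac V{V_{,\vartheta}}\,d\vartheta.\tag{27}$$

This agrees with Ref. [8]. The factors of $2\lambda-1$ kept in Ref. [7] cancel.

Moreover, $d\ln|a\dot\vartheta|/d\ln a=1-\eta$, where $\eta=-\ddot\vartheta/(H\dot\vartheta)$ is small. Both parts of Theorem 2 therefore apply to every slow-roll phase. There is no scalar spectrum and no Gaussian tensor spectrum, so neither Eq. (2) nor its version with a sound speed holds for $\lambda\ne1$.

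### A. Power law potentials

For $V=V_*\vartheta^n$ with $\vartheta>0$, Ref. [7] reports the ranges $1.26<\lambda<1.54$ for $n=2/3$ and $1.11<\lambda<1.26$ for $n=1$. Neither range yields primordial spectra.

For the exact statement, fix any integer $J\ge1$ and take

$$V=V_*\vartheta^n+\sum_{j=0}^Mc_j\,\vartheta^{\,n+J+j}.\tag{28}$$

By the Corollary, all solutions are locally spatially homogeneous for almost every choice of the $c_j$. The corrections may be arbitrarily small and of arbitrarily high order.

An explicit example needs no knowledge of $P$. The Gamma function satisfies no algebraic differential equation [18]. A power does satisfy one, and functions that do are closed under linear combinations. So $V_*\vartheta^n+c\,\Gamma(\sqrt\kappa\,\vartheta)$ admits only locally spatially homogeneous solutions for every $c\ne0$.

### B. Natural & Hilltop inflation

#### 1. Natural inflation

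For $V=V_*[1+\cos(\vartheta/f)]$, Ref. [7] reports $0.8<\lambda<0.9$ at $f=5M_p$ and $0.95<\lambda<1.04$ at $f=10M_p$. Of these values, only the Einstein value $\lambda=1$ escapes Theorem 2.

Higher harmonics give

$$V=V_*\left[1+\cos(\vartheta/f)\right]+\sum_{j=0}^Mc_j\cos\frac{(J+1+j)\vartheta}f.\tag{29}$$

The harmonics are linearly independent, so the Corollary applies for every $f$ and almost every choice of the $c_j$.

#### 2. Hilltop potentials

For $V=V_*[1-(\vartheta/\mu)^m+\dots]$ with $\vartheta>0$, Ref. [7] finds viable ranges only at $m=3/2$. They are $1.07<\lambda<1.11$ and $1.058<\lambda<1.065$, and Theorem 2 removes both.

The truncated potential is unbounded below and must in any case be completed. Taking $f_j=(\vartheta/\mu)^{m+J+j}$ in the Corollary shows that almost every such completion admits only locally spatially homogeneous solutions.

On compact slices, Theorem 1(b) gives more for all three models. The potential can be left exactly unchanged over the observable e-folds. An arbitrarily small smooth change in one short field interval can make $P[V]\neq0$ at its midpoint. Every solution that reaches this value is then locally spatially homogeneous throughout its monotonic evolution, including all earlier e-folds.

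## VI. Conclusion

We have studied single-field Rastall inflation through its exact field equations. For $\lambda\neq1$, a solution with timelike gradient is locally spatially homogeneous unless the potential satisfies one fixed algebraic differential equation. This extends the linear scalar result of Ref. [9] to the full nonlinear theory, including gravitational waves, with no assumption of symmetry, smallness or boundary conditions.

For every potential, tensor modes are obstructed at second order. No Gaussian tensor spectrum survives, and during slow roll a finite sum of modes contains at most one circularly polarized wave. The ranges with $\lambda\ne1$ previously inferred from $(n_s,r)$ therefore do not describe predictions of Eq. (5).

The results have two limits. First, we prove that $P$ exists but do not compute it, and we have not decided whether the three uncorrected potentials satisfy $P[V]=0$. For them we have established the exact reduction of Sec. III and Theorem 2, while the full nonlinear classification remains open. Second, the theorems concern a single canonical field with constant $\lambda$. Additional matter modifies Eq. (7) [9], and the spectra of such models would have to be derived from their own field equations.
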